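\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\MC}{MC}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
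\newcommand{\fn}{\mathfrak n}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hk}{\widehat{\mathfrak k}}
\newcommand{\hJ}{\widehat J}
\newcommand{\hL}{\widehat L}
\newcommand{\hM}{\widehat M}

\title[The $L_\infty$-algebra and the BFV-complex]{Coisotropic submanifolds of Jacobi manifolds: the $L_\infty$-algebra and the BFV-complex without homotopy transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed coisotropic submanifold of a Jacobi manifold has two algebraic invariants, an $L_\infty[1]$-algebra and a BFV-complex. By the main results of Tortorella's thesis, the first governs its formal deformations, the second governs its actual deformations up to Hamiltonian and Jacobi equivalence, and the two are $L_\infty$-quasi-isomorphic.

We give a short, self-contained proof of these results. The main observation is that the multi-derivations of non-positive ghost number form a Lie algebra which maps onto both invariants in a compatible way. The quasi-isomorphism then comes from the Poincar\'e--Birkhoff--Witt theorem, with no computation of higher brackets. The only other homological ingredients are the exactness of Koszul complexes and one induction on a filtration.
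\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to simplify the deformation theory of coisotropic submanifolds developed in Tortorella's thesis \cite{T} and in his papers with L\^e, Oh and Vitagliano \cite{LOTV,LTV}. Its setting is that of Jacobi manifolds \cite{Kir,Lic}, which include Poisson, contact and locally conformal symplectic manifolds.

The theory rests on two invariants. The $L_\infty[1]$-algebra was found by Oh--Park \cite{OP} for symplectic manifolds, by Cattaneo--Felder \cite{CF} for Poisson manifolds and by L\^e--Oh \cite{LO} for locally conformal symplectic ones. The complex of Batalin, Fradkin and Vilkovisky was put in homological form by Stasheff \cite{St} and globalized by Bordemann and Herbig \cite{Bo1,He}. In the Poisson case Sch\"atz compared the two invariants, proved the invariance of the second, and used it to describe moduli of coisotropic sections \cite{S1,S2,S3}. The two main results of \cite{T}, together with the comparison between them, read as follows. All terms are defined in the text.

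\begin{maintheorem}
Let $S$ be a closed coisotropic submanifold of a Jacobi manifold $(M,L,J)$, and choose a fat tubular neighborhood of $S$.
\begin{enumerate}
\item[(A)] $S$ has an $L_\infty[1]$-algebra, independent of this choice up to isomorphism, whose lowest cohomology is the reduced algebra of $S$. It controls formal coisotropic deformations and their Hamiltonian equivalence. If $J$ is fiber-wise entire, it also controls coisotropic sections and, for compact $S$, their Hamiltonian equivalence (Theorems~\ref{thm:Linf} and~\ref{thm:formal}).
\item[(B)] $S$ has a BFV-complex, unique up to isomorphism, and near $S$ its isomorphism class is independent of the tubular neighborhood. For arbitrary $J$ it controls coisotropic sections, their Hamiltonian equivalence and their Jacobi equivalence (Theorems~\ref{thm:lift}, \ref{thm:charge}, \ref{thm:inv} and~\ref{thm:moduli}).
\item[(C)] The two invariants are $L_\infty$-quasi-isomorphic (Theorem~\ref{thm:qi}).
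\end{enumerate}
\end{maintheorem}

Our principal simplification concerns (C). The only earlier proof known to us is that of Sch\"atz \cite{S1}, adapted to Jacobi manifolds in \cite[Section~6.2]{T}. It constructs a contraction, perturbs it, transfers the BFV bracket by a sum over trees, and compares the outcome with the derived brackets in every arity. We replace these steps by one identity,
\[
\wp\circ\ev_\Omega=P\circ\rho ,
\]
valid on the Lie algebra of multi-derivations of non-positive ghost number (Proposition~\ref{prop:key}). Each of the four maps is a substitution of variables, so the identity can be checked on monomials. It makes the $L_\infty$-morphism an instance of functoriality. It also computes the obstruction to the existence of a BRST charge. To our knowledge this argument is new even for Poisson manifolds.

The proof of (B) becomes shorter as well. In \cite{LTV,T} it uses two explicit sets of contraction data, one of them depending on a connection. We need only exactness, which is a local matter and in both cases is that of a Koszul complex. Independence of the tubular neighborhood then follows by dividing one section by another, where the earlier proofs construct an isotopy of tubular neighborhoods and lift it. Hamiltonian and Jacobi equivalence are treated by a single argument, which lifts the generator of a flow.

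Several ingredients are borrowed. Higher derived brackets are due to Voronov \cite{V1}, and their description through enveloping algebras in Lemma~\ref{lem:PBW} is an idea of Bordemann \cite{Bo2}; see Bandiera \cite{Ba} for the related description as a homotopy fiber. Our proof of (A) applies this idea in place of the theorem of Cattaneo--Sch\"atz \cite{CS}, and otherwise follows \cite{LOTV}. The induction in Lemma~\ref{lem:step} is the classical one of \cite{St}, also used in \cite{T}. The plan of Section~\ref{sec:moduli} comes from \cite{S3}, and homogeneous coordinates are the usual Poissonization \cite{Mar,BT}. The use of $\ev_\Omega$ was suggested by Voronov's nonlinear pullbacks \cite{V2}.

Section~\ref{sec:prel} fixes notation and Section~\ref{sec:Linf} proves (A). Section~\ref{sec:charges} contains the key identity and constructs the BFV bracket and charge. Section~\ref{sec:BFV} proves invariance and (C), and Section~\ref{sec:moduli} completes (B). Three elementary lemmas are proved in the appendix. No result of \cite{LOTV,LTV,T} is assumed. We do not revisit the complements given in \cite{T}, such as simultaneous deformations and the formulas and examples of the contact case.

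\section{Preliminaries}\label{sec:prel}

In this section we describe multi-derivations as polynomials, and recall the local model around a submanifold.

\subsection{Multi-derivations in homogeneous coordinates}
Let $L\to M$ be a line bundle and $E\to M$ a vector bundle. Choose local coordinates $z^i$ on $M$, a local frame $\mu$ of $L$, and dual local frames $\xi^a$ of $E$ and $b_a$ of $E^*$. These are local variables for the algebra
\[
\mathcal A=\bigoplus_{k\in\mathbb Z}\Gamma(L^{\otimes k}\otimes\wedge E\otimes\wedge E^*).
\]
To each variable $w$ we adjoin a momentum $p_w$, with the following gradings.
\[
\begin{array}{l|rrrr|rrrr}
 & z&\mu&\xi&b&p_z&p_\mu&p_\xi&p_b\\ \hline
\text{ghost number}&0&0&1&-1&0&0&-1&1\\
\text{weight}&0&1&1&0&1&0&0&1
\end{array}
\]
The \emph{arity} of a monomial is its number of momenta, and its parity is that of ghost number plus arity. The weight zero part of $\mathcal A$ is the algebra of functions on a graded manifold $\hM$. The weight one part is the module of sections of a line bundle $\hL\to\hM$:
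\[
B=\Gamma(\hL)=\bigoplus_{i,j}B^{i,j},\qquad B^{i,j}=\Gamma(\wedge^iE\otimes\wedge^jE^*\otimes L^{\otimes(1-i)}).
\]
We grade $B$ by the ghost number $i-j$, call $j$ the \emph{anti-ghost degree}, and write $B_{\ge k}$ for the sum of the $B^{i,j}$ with $j\geq k$. The \emph{leading term} of $\Omega\in B^1$ is its component in $B^{1,0}=\Gamma(E)$.

An $n$-ary \emph{multi-derivation} of $\hL$ is a graded symmetric $n$-linear operator on $B[1]$ which is a first order differential operator in each entry. For $n=0$ it is an element of $B[1]$. Multi-derivations form a graded Lie algebra $\hg$ under the Schouten--Jacobi bracket, which is the graded commutator for the insertion of one operator into another. Taking $E=0$ gives the Lie algebra $\fg$ of multi-derivations of $L$.

Locally, polynomials in the momenta with coefficients in $\mathcal A$ carry the Schouten bracket. This is the biderivation with $[p_w,f]=\partial f/\partial w$ and $[f,f']=[p_w,p_{w'}]=0$ for $f,f'\in\mathcal A$. The formula
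\[
\Delta(u_1,\dots,u_n)=[\dots[\Delta,u_1],\dots,u_n]
\]
identifies the Lie algebra of polynomials of weight one with that of local multi-derivations. Indeed, by Euler's identity $u=\mu\,\partial u/\partial\mu+\xi^a\,\partial u/\partial\xi^a$, the derivatives $\partial u/\partial w$ are fiber coordinates for the first jet of $u\in B$. The degree in $\hg$ is ghost number plus arity minus one, and ghost numbers add under the bracket.

A \emph{Maurer--Cartan (MC) element} of a graded Lie algebra is an element $X$ of degree one with $[X,X]=0$. A \emph{Jacobi structure} on $L$ or $\hL$ is a binary MC element $J$ of $\fg$ or $\hg$. Equivalently, $\{u,u'\}=(-1)^{|u|}J(u,u')$ is a graded Lie bracket on sections. (Other sign conventions replace $J$ by $-J$, which affects none of the results.)

Automorphisms have degree zero and act on sections by push-forward. An \emph{isotopy} is a smooth path of automorphisms $\Phi_t$, $t\in[0,1]$, with $\Phi_0=\id$. Its \emph{generator} is the path of derivations $D_t$ with $\dot\Phi_t=D_t\Phi_t$. The isotopy is \emph{Jacobi} if it preserves $J$, that is, if $[J,D_t]=0$. It is \emph{Hamiltonian} if $D_t=[J,\lambda_t]=\{\lambda_t,-\}$ for a smooth path of sections $\lambda_t$ of degree zero.

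An automorphism of $\hL$ preserves the ideal generated by the functions of negative degree, hence each $B_{\geq k}$. It therefore induces automorphisms of $B^0/B^0_{\ge1}=\Gamma(L)$ and of $B^1/B^1_{\ge1}=\Gamma(E)$, over the same diffeomorphism of $M$.

\subsection{Coisotropic submanifolds and fat tubular neighborhoods}
Let $S\subset M$ be a closed submanifold with normal bundle $\pi:N\to S$. Put $\ell=L|_S$, and let $\Gamma_S\subset\Gamma(L)$ consist of the sections vanishing on $S$. The multi-derivations $\Delta$ with $\Delta(\Gamma_S,\dots,\Gamma_S)\subset\Gamma_S$ form a Lie subalgebra $\fk\subset\fg$, since this condition is stable under insertion. The submanifold $S$ is \emph{coisotropic} if $J\in\fk$.

A \emph{fat tubular neighborhood} is a line bundle embedding $\tau:\pi^*\ell\to L$ which covers a tubular neighborhood $N\to M$ and is the identity over $S$. One exists by the homotopy invariance of vector bundles. Once $\tau$ is chosen we replace $(M,L,J)$ by $(N,\pi^*\ell,\tau^*J)$. We then use coordinates $z=(x,y)$, where the $y_a$ are the fiber coordinates for a frame $\xi^a$ of $N$, and we take $\mu$ to be a frame of $\ell$. Set
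\[
\fa=\Gamma(\wedge(N\otimes\ell^*)\otimes\ell)[1].
\]
Locally its elements are the expressions of weight one in $x,\mu^{\pm1},\xi$. Projection to the normal directions, $P:\fg\to\fa$, and vertical lift, $I:\fa\to\fg$, are the substitutions
\[
P:\quad y,p_x,p_\mu\mapsto0,\quad p_{y_a}\mapsto\xi^a;\qquad\qquad I:\quad \xi^a\mapsto p_{y_a}.
\]

\begin{lemma}\label{lem:PI}
We have $PI=\id$ and $\ker P=\fk$, and the subalgebra $I\fa$ is abelian.
\end{lemma}

\begin{proof}
The first claim is clear. The last holds because $x,\mu,p_y$ include no conjugate pair. If $\lambda\in\Gamma_S$, then $\partial\lambda/\partial x$ and $\partial\lambda/\partial\mu$ vanish on $S$. So, for $\lambda_i\in\Gamma_S$, the value $\Delta(\lambda_1,\dots,\lambda_n)|_S$ involves only the coefficients of $P\Delta$. Taking $\lambda_i=y_{a_i}\mu$ recovers each of these coefficients.
\end{proof}

For $s\in\Gamma(N)$ let $T_s$ be the translation by $s$, which acts on every bundle pulled back from $S$. We call $s$ \emph{coisotropic} if its graph is, that is, if $PT_s^*J=0$. Two coisotropic sections $s_0,s_1$ are \emph{Hamiltonian} (resp.\ \emph{Jacobi}) \emph{equivalent} if they are joined by a smooth path $s_t$ whose graphs are the images of the graph of $s_0$ under a Hamiltonian (resp.\ Jacobi) isotopy.

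\section{The \texorpdfstring{$L_\infty[1]$}{L-infinity[1]}-algebra of a coisotropic submanifold}\label{sec:Linf}

Here we prove part (A). The $L_\infty[1]$-algebra appears as an intrinsic coalgebra, on which a fat tubular neighborhood only provides coordinates.

\subsection{Derived brackets and enveloping algebras}
An $L_\infty[1]$-structure on a graded space $V$ is a degree one coderivation of the symmetric coalgebra $\Sym V$ which squares to zero and kills $1$. Its Taylor coefficients $\Sym^nV\to V$ are the multi-brackets. An $L_\infty$-morphism is a morphism of differential coalgebras, and it is a quasi-isomorphism if its linear part is one.

By a \emph{triple} $(\fh,\fk,J)$ we mean a graded Lie algebra $\fh$, a subalgebra $\fk$ and an MC element $J\in\fk$. Let $U\fh$ be the enveloping algebra and put
\[
C(\fh,\fk)=U\fh/(U\fh)\fk .
\]
The elements of $\fh$ are primitive. Hence $C(\fh,\fk)$ is a quotient coalgebra, and left multiplication by $J$ is a coderivation. It kills $1$, and its square vanishes because $J^2=\frac12[J,J]$. This differential coalgebra depends functorially on the triple.

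\begin{lemma}[cf.~\cite{Bo2}]\label{lem:PBW}
\leavevmode
\begin{enumerate}
\item A morphism of triples for which $\fh/\fk\to\fh'/\fk'$ is bijective induces an isomorphism $C(\fh,\fk)\to C(\fh',\fk')$.
\item Suppose $\fh=V\oplus\fk$ with $V$ an abelian subalgebra, and let $P$ be the projection onto $V$. Then $C(\fh,\fk)=\Sym V$, with multi-brackets $P[\dots[J,v_1],\dots,v_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Poincar\'e--Birkhoff--Witt theorem says that symmetrization $\Sym\fh\to U\fh$ is an isomorphism of filtered coalgebras \cite[Appendix~B]{Q}. Let $V$ be any graded complement of $\fk$. Passing to associated graded spaces shows that multiplication $\Sym V\otimes U\fk\to U\fh$ is bijective. So $\Sym V\to C(\fh,\fk)$ is an isomorphism of coalgebras. This gives (1), since the morphism carries $V$ bijectively to a complement of $\fk'$.

For (2), move $J$ to the right in the product $Jv_1\cdots v_n$. The result is the sum, over subsets $\{i_1<\dots<i_k\}$ of $\{1,\dots,n\}$, of the terms
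\[
\pm\Big(\prod_{j\notin\{i_1,\dots,i_k\}}v_j\Big)\,[\dots[J,v_{i_1}],\dots,v_{i_k}].
\]
Modulo $(U\fh)\fk$ we may apply $P$ to the last factor. Only the full subset then contributes to $\Sym^1V$, and its sign is $+$.
\end{proof}

The proof also identifies the primitive elements of $C(\fh,\fk)$ with $\fh/\fk$. Thus a morphism of triples gives an $L_\infty$-morphism with linear part $\fh/\fk\to\fh'/\fk'$.

\subsection{Construction and independence of the tubular neighborhood}

\begin{theorem}\label{thm:Linf}
Let $S$ be coisotropic. The operations
\[
m_n(a_1,\dots,a_n)=P[\dots[J,Ia_1],\dots,Ia_n]
\]
make $\fa$ an $L_\infty[1]$-algebra. Any two fat tubular neighborhoods give canonically isomorphic structures. The cohomology $H^{-1}(\fa,m_1)$, with the bracket $m_2$, is the reduced algebra
\[
\{\lambda\in\Gamma(L):\{\lambda,\Gamma_S\}\subset\Gamma_S\}/\Gamma_S .
\]
\end{theorem}

\begin{proof}
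Form the triple $(\fg,\fk,J)$ from germs along $S$ of multi-derivations of the original bundle $L\to M$. This involves no choice. By Lemma~\ref{lem:PI}, which holds equally for germs, each $\tau$ provides an abelian complement $I\fa$ of $\fk$. By Lemma~\ref{lem:PBW}(2), each $\tau$ thus identifies $(\fa,m_n)$ with the same differential coalgebra $C(\fg,\fk)$.

Since $[J,\fk]\subset\fk$, we have $m_1P=P[J,-]$. In particular $m_1(\lambda|_S)=0$ if and only if $\{\lambda,\Gamma_S\}\subset\Gamma_S$. Every section of $\ell$ has the form $\lambda|_S$, because $S$ is closed. Finally $m_2(\nu,\nu')=\{I\nu,I\nu'\}|_S$ for $\nu,\nu'\in\Gamma(\ell)$.
\end{proof}

\begin{remark}
The relation $m_1P=P[J,-]$ characterizes $m_1$ as the de Rham differential of the conormal Jacobi algebroid of $S$. As $P$ and $I$ are multiplicative, the formula for $m_n$ makes sense in all weights and is a derivation in each entry. In weight zero, the kernel of $m_1$ on $C^\infty(S)$ consists of the functions killed by the Hamiltonian vector fields of $\Gamma_S$. These form the associative part of the reduced Gerstenhaber--Jacobi algebra.
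\end{remark}

\subsection{Coisotropic deformations}
For $\sigma\in\Gamma(N)$ and $\nu\in\Gamma(\ell)$ consider the series
\[
\MC(\sigma)=\sum_{n\ge1}\frac1{n!}m_n(\sigma,\dots,\sigma),\qquad
\mathsf V_\nu(\sigma)=\sum_{n\ge0}\frac1{n!}m_{n+1}(\sigma,\dots,\sigma,\nu).
\]
Two solutions of $\MC(\sigma)=0$ are \emph{gauge equivalent} if they are joined by a smooth path of solutions with $\dot\sigma_t=\mathsf V_{\nu_t}(\sigma_t)$, for a smooth path $\nu_t$.

The Taylor series of $T_{rs}^*$ in $r$ is $e^{r\ad Is}$. Accordingly, as in \cite{T}, a formal section $s\in\varepsilon\Gamma(N)[[\varepsilon]]$ is called \emph{coisotropic} if $Pe^{\ad Is}J=0$. Two such are \emph{Hamiltonian equivalent} if they are joined by a smooth path of formal coisotropic sections with $\dot s_t=Pe^{\ad Is_t}[J,\lambda_t]$, for a smooth path $\lambda_t\in\Gamma(L)[[\varepsilon]]$.

We call $J$ \emph{fiber-wise entire} if its coefficients are given on each fiber of $N$ by everywhere convergent power series. This is the sense in which the term is used in the proofs of \cite[Section~3.8]{T}.

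\begin{theorem}\label{thm:formal}
\leavevmode
\begin{enumerate}
\item A formal section $s$ is coisotropic if and only if $\MC(-s)=0$. The map $s\mapsto-s$ identifies Hamiltonian equivalence with gauge equivalence.
\item If $J$ is fiber-wise entire, both series converge pointwise, and $s\in\Gamma(N)$ is coisotropic if and only if $\MC(-s)=0$. If moreover $S$ is compact, then $s\mapsto -s$ again identifies Hamiltonian equivalence with gauge equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $Is$ has degree zero and commutes with $I\nu$, we have, term by term,
\begin{equation}\label{eq:series}
Pe^{\ad Is}J=\MC(-s),\qquad Pe^{\ad Is}[J,I\nu]=\mathsf V_\nu(-s).
\end{equation}
Let $R=e^{\ad Is}$ in case (1) and $R=T_s^*$ in case (2). This automorphism fixes $I\fa$ pointwise, and $RJ\in\fk$ when $s$ is coisotropic. Given $\lambda$, put $\nu=PR\lambda$. Then $R\lambda-I\nu\in\fk$, so for coisotropic $s$
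\begin{equation}\label{eq:nu}
PR[J,\lambda]=P[RJ,I\nu]=PR[J,I\nu].
\end{equation}
Every $\nu$ arises in this way, from $\lambda=I\nu$. This proves (1), with gauge parameter $-\nu_t$.

For (2), the series \eqref{eq:series} are the Taylor series of $PT_{rs}^*J$ and $PT_{rs}^*[J,I\nu]$ at $r=0$, evaluated at $r=1$. These expressions are linear combinations of the coefficients of $J$ at $(x,rs(x))$, with factors polynomial in $r$. So the series converge to $PT_s^*J$ and $PT_s^*[J,I\nu]$, which proves the first claim.

Let $X_t$ be the symbol of $[J,\lambda_t]$, and suppose that its flow exists on $[0,1]$. The flow carries the graph of $s_0$ to the graphs of the $s_t$ if and only if $(\partial_t+X_t)(y-s_t)$ vanishes on these graphs. This condition reads $\dot s_t=PT_{s_t}^*[J,\lambda_t]$, and by \eqref{eq:series} and \eqref{eq:nu} it is the gauge equation for $-s_t$. If $S$ is compact, we can make the flow exist by cutting off $\lambda_t$ outside a compact neighborhood of the graphs.
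\end{proof}

\section{Lifted Jacobi structures and BRST charges}\label{sec:charges}

This section constructs the two ingredients of a BFV-complex. We first state the results, then establish the key identity, and finally give the proofs.

\subsection{Existence and uniqueness: the statements}
Define $\rho:\hg\to\fg$ by restricting all arguments to $B^{0,0}=\Gamma(L)$ and projecting the value to $B^{0,0}$. In coordinates it is the substitution
\[
\rho:\quad \xi,b,p_\xi,p_b\mapsto0 .
\]

\begin{definition}
A \emph{lifting} of $J$ is a Jacobi structure $\hJ$ on $\hL$ such that $\rho\hJ=J$ and the $B^{0,0}$-component of $\{u,\alpha\}$ is $\alpha(u)$, for all $u\in\Gamma(E)$ and $\alpha\in\Gamma(E^*\otimes L)$.
\end{definition}

\begin{theorem}\label{thm:lift}
\leavevmode
\begin{enumerate}
\item Every Jacobi structure $J$ has a lifting $\hJ$.
\item Any two liftings are related by an automorphism $\varphi$ of $\hL$ such that $\varphi-\id$ raises the anti-ghost degree.
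\item Every smooth path $D_t\in\fg^0$ with $[J,D_t]=0$ is the image under $\rho$ of a smooth path of degree zero derivations $\widehat D_t$ of $\hL$ with $[\hJ,\widehat D_t]=0$.
\end{enumerate}
\end{theorem}

From now on $M=N$ and $E=\pi^*N$. Let $e=y_a\xi^a$ be the tautological section of $E$, and put $e_s=e-\pi^*s$, so that $T_s^*e_s=e$. Fix a lifting $\hJ$. Let $\Ham_{\ge k}$ be the group of end points of Hamiltonian isotopies of $\hL$ with Hamiltonians in $B^0_{\ge k}$.

\begin{definition}
An \emph{$s$-BRST charge} is an MC element of $(B,\{-,-\})$ with leading term $e_s$.
\end{definition}

\begin{theorem}\label{thm:charge}
An $s$-BRST charge exists if and only if $s$ is coisotropic. Any two $s$-BRST charges, over $N$ or over an open subset of $N$, are related by an element of $\Ham_{\ge2}$.
\end{theorem}

\subsection{Multi-derivations of non-positive ghost number}
Let $\Omega\in B^1$ be any element with leading term $e$. We assume neither that it is an MC element nor that $S$ is coisotropic. Define $\ev_\Omega:\hg\to B[1]$ on $n$-ary elements by $\ev_\Omega\Delta=\frac1{n!}\Delta(\Omega,\dots,\Omega)$. Let $\wp:B[1]\to\fa$ be the surjection which discards $B_{\geq1}$ and restricts to $S$. In coordinates these maps are the substitutions
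\[
\ev_\Omega:\quad p_w\mapsto\partial\Omega/\partial w;\qquad\qquad \wp:\quad y,b\mapsto0 .
\]
Indeed, $\ev_\Omega$ is the automorphism $\exp[-,\Omega]$, which sends $p_w$ to $p_w+\partial\Omega/\partial w$, followed by the projection to arity zero. The elements of positive arity form a subalgebra, so $\hk=\ker\ev_\Omega$ is a subalgebra too.

\begin{proposition}\label{prop:key}
Let $\fn\subset\hg$ be the Lie subalgebra spanned by the elements of ghost number $\le0$. Then
\begin{enumerate}
\item $\rho:\fn\to\fg$ is a morphism of graded Lie algebras;
\item $\wp\circ\ev_\Omega=P\circ\rho$ on $\fn$;
\item $\ev_\Omega(\fn)=B[1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This part holds for any $M$ and $E$. The bracket $[\Delta,\Delta']$ is a sum of products of a $w$-derivative of one factor and a $p_w$-derivative of the other. After applying $\rho$, the terms with $w=z,\mu$ give $[\rho\Delta,\rho\Delta']$. Each remaining term contains a derivative with respect to some $\xi$ or $p_b$. For $\Delta,\Delta'\in\fn$ this derivative has negative ghost number, so $\rho$ kills it.

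(2) Since $\Omega\equiv y_a\xi^a$ modulo the $b$'s, the substitution $\wp\circ\ev_\Omega$ acts by
\[
b,\,p_\xi\mapsto0,\qquad y,\,p_x,\,p_\mu\mapsto0,\qquad p_{y_a}\mapsto\xi^a .
\]
A monomial of ghost number $\le0$ which contains any of $\xi,b,p_\xi,p_b$ must contain some $b$ or $p_\xi$, so both sides kill it. On all other monomials both sides equal $P$.

(3) The map $\ev_\Omega$ is $C^\infty(N)$-linear, so we may work locally. Given a monomial $u\in B$, replace each $\xi^a$ in it by $p_{y_a}$. The result lies in $\fn$, and $\ev_\Omega$ sends it to $u$ plus terms of higher anti-ghost degree. The claim follows by descending induction on that degree.
\end{proof}

\subsection{Existence and uniqueness: the proofs}
Both theorems are applications of Lemma~\ref{lem:step}, whose notation we use.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $\fh\subset\fn$ be the part of ghost number zero. Its elements of degree $k$ have arity $k+1$. Define the level of a monomial as its number of $b$'s minus its number of $p_b$'s. This is the amount by which it raises the anti-ghost degree, and levels add under the bracket. On $\fh$ the level also equals the number of $\xi$'s minus the number of $p_\xi$'s.

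Hence a binary element of $\fh$ has levels $\geq-1$, and its part of level $-1$ has the form $f_a^c(z)\,p_{\xi^c}p_{b_a}$. The pairing condition on a lifting says that this part is $G=\pm\sum_ap_{\xi^a}p_{b_a}$, with the sign for which $G(u,\alpha)=\alpha(u)$.

By a partition of unity, $\rho$ maps the level zero part of $\fh$ onto $\fg$. Choose $J'$ of level zero with $\rho J'=J$, and put $Q=G+J'$ and $K=\fh\cap\ker\rho$. Then $K$ contains all nonzero levels, and the liftings are exactly the MC elements in $\mathcal Q=Q+(K\cap F_0)^1$. The operator
\[
\delta=[G,-]=\sum_a\Big(\pm p_{b_a}\frac{\partial}{\partial\xi^a}\pm p_{\xi^a}\frac{\partial}{\partial b_a}\Big)
\]
is acyclic on $K$ by Lemma~\ref{lem:koszul}(1). For $X\in\mathcal Q$ we have $[X,X]\in F_{-1}$, because $[G,G]=0$. We also have $\rho[X,X]=[J,J]=0$, by Proposition~\ref{prop:key}(1). So parts (a) and (b) of Lemma~\ref{lem:step} give (1) and (2), with $\varphi$ a product of exponentials of derivations of positive level.

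For (3), choose a smooth path $D'_t\in\fh^0$ with $\rho D_t'=D_t$. Then $[\hJ,D'_t]$ is a path of cocycles in the ideal $K$. Apply Lemma~\ref{lem:step}(c) to the Lie algebra of smooth paths in $\fh$. It gives a smooth path $D''_t\in K^0$ with $[\hJ,D''_t]=[\hJ,D'_t]$, and we take $\widehat D_t=D'_t-D''_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charge}]
Pulling everything back by $T_s$, we may assume $s=0$. Let $\fh=B$, with level equal to the anti-ghost degree minus one. Then $\{F_i,F_j\}\subset F_{i+j}$, since $\hJ$ lowers the anti-ghost degree by at most one. Put $Q=e$ and $K=\ker\wp$. Then $K\supset F_0$, and $\mathcal Q$ consists of all $\Omega\in B^1$ with leading term $e$. Only $G$ contributes to $\delta$, which is therefore the contraction $\sum_a y_a\,\partial/\partial b_a$. It is acyclic on $K$ by Lemma~\ref{lem:koszul}(2). For every $\Omega\in\mathcal Q$, Proposition~\ref{prop:key}(2) gives
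\[
\wp\{\Omega,\Omega\}=-2\,\wp\ev_\Omega\hJ=-2PJ .
\]
So $PJ=0$ is necessary for the existence of a charge, and it is sufficient by Lemma~\ref{lem:step}(a). Uniqueness is Lemma~\ref{lem:step}(b), since $F_1=B_{\geq2}$. The hypotheses of that lemma hold over any open subset of $N$.
\end{proof}

\section{The BFV-complex of a coisotropic submanifold}\label{sec:BFV}

Let $S$ be coisotropic. We show that its BFV-complex is well defined, and compare it with the $L_\infty[1]$-algebra.

\begin{definition}
A \emph{BFV-complex} of $S$ is the differential graded Lie algebra $(B,\{-,-\},d)$ given by a fat tubular neighborhood, a lifting $\hJ$ and a $0$-BRST charge $\Omega$, where $d=\{\Omega,-\}$.
\end{definition}

\subsection{Invariance of the BFV-complex}

\begin{theorem}\label{thm:inv}
Two BFV-complexes built on the same fat tubular neighborhood are related by an isomorphism of graded Jacobi bundles which matches the charges. For different fat tubular neighborhoods, such an isomorphism exists between the restrictions to suitable open neighborhoods of $S$ in $N$.
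\end{theorem}

\begin{proof}
The automorphism of Theorem~\ref{thm:lift}(2) matches the liftings and preserves leading terms. Theorem~\ref{thm:charge} then matches the charges. This proves the first claim, over any open subset of $N$.

For two fat tubular neighborhoods, $\tau_1^{-1}\tau_0$ is an isomorphism of Jacobi bundles. It covers a diffeomorphism $\psi:U_0\to U_1$ between neighborhoods of $S$ which fixes $S$. The section $\psi^*e$ of $\psi^*E$ vanishes on $S$. By Lemma~\ref{lem:koszul}(2), $\psi^*e=Ae$ for some bundle map $A:E\to\psi^*E$. Both sections are transverse to zero, so differentiating in the normal directions shows that $A$ is invertible along $S$. Shrink $U_0$ and $U_1$ so that $A$ is invertible everywhere.

The pair $(\tau_1^{-1}\tau_0,A)$ induces an isomorphism $\hL|_{U_0}\to\hL|_{U_1}$ which preserves the bi-degree, the pairing and $e$. It therefore carries liftings to liftings and charges to charges, and the first claim applies.
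\end{proof}

\subsection{The BFV-complex and the \texorpdfstring{$L_\infty[1]$}{L-infinity[1]}-algebra}
We regard the BFV-complex as an $L_\infty[1]$-algebra on $B[1]$ by d\'ecalage. Its only nonzero operations are $u\mapsto-du$ and $(u,u')\mapsto(-1)^{|u|}\{u,u'\}$.

\begin{theorem}\label{thm:qi}
For every BFV-complex there is a canonical $L_\infty$-quasi-isomorphism $B[1]\to\fa$ with linear part $\wp$. Moreover, every cochain map $\iota:\fa\to B[1]$ with $\wp\iota=\id$ is the linear part of an $L_\infty$-quasi-isomorphism $\fa\to B[1]$.
\end{theorem}

\begin{proof}
Since $\Omega$ is an MC element, $\hJ$ lies in $\hk=\ker\ev_\Omega$. The subalgebra $B[1]$ is an abelian complement of $\hk$, with projection $\ev_\Omega$. Its derived brackets are
\[
\ev_\Omega[\hJ,u]=\hJ(\Omega,u)=-du,\qquad \ev_\Omega[[\hJ,u],u']=\hJ(u,u'),
\]
and zero in higher arity. So $C(\hg,\hk)$ is the BFV-complex, by Lemma~\ref{lem:PBW}(2).

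By parts (1) and (2) of Proposition~\ref{prop:key}, the inclusion and $\rho$ are morphisms of triples
\[
(\hg,\hk,\hJ)\ \longleftarrow\ (\fn,\fn\cap\hk,\hJ)\ \overset{\rho}{\longrightarrow}\ (\fg,\fk,J).
\]
By part (3) and Lemma~\ref{lem:PBW}(1), the left arrow induces an isomorphism of differential coalgebras. We obtain an $L_\infty$-morphism
\[
\Theta:\ \Sym(B[1])=C(\hg,\hk)\cong C(\fn,\fn\cap\hk)\longrightarrow C(\fg,\fk)=\Sym\fa .
\]
Its linear part sends $\ev_\Omega\Delta$ to $P\rho\Delta$ for $\Delta\in\fn$, so it equals $\wp$. In particular $K=\ker\wp$ is stable under $d$. It is acyclic by Lemma~\ref{lem:step}(c), applied as in the proof of Theorem~\ref{thm:charge}. Thus $\Theta$ is a quasi-isomorphism.

The second claim is a general property of surjective quasi-isomorphisms, and we recall the argument. We have $\Theta=\Sym(\wp)\circ\Psi$, where $\Psi$ is the coalgebra automorphism with Taylor coefficients $\id,\iota\Theta_2,\iota\Theta_3,\dots$. Conjugating the differential of $\Sym(B[1])$ by $\Psi$, we may assume $\Theta=\Sym(\wp)$.

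Let $H:\Sym\fa\to\Sym(B[1])$ be a coalgebra map with $H_1=\iota$ and with $H_n$ taking values in $K$ for $n\geq2$. Then $\Theta H=\id$. Writing $\partial$ for both differentials, we see that the Taylor coefficients of $\partial H-H\partial$ take values in $K$. The first one vanishes. If all those before the $n$-th vanish, then $\partial^2=0$ shows that the $n$-th is a cocycle of the acyclic complex $\Hom(\Sym^n\fa,K)$. Subtracting a primitive of it from $H_n$ makes it vanish. Induction on $n$ completes the proof.
\end{proof}

\begin{remark}
The usual consequences follow. The map $\wp$ induces an isomorphism of graded Lie algebras in cohomology. So $H^0(B,d)$ is the reduced algebra of $S$, and the two invariants have the same infinitesimal moduli, obstruction spaces and Kuranishi maps. An $L_\infty$-quasi-isomorphism also induces a bijection between formal MC elements modulo gauge equivalence \cite[Section~4]{Ko}, with gauge parameters divisible by $\varepsilon$. The correspondence between $\lambda$ and $\nu$ in Theorem~\ref{thm:formal}(1) respects this condition.
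\end{remark}

\section{The BFV-complex and the coisotropic deformation problem}\label{sec:moduli}

We finish the proof of part (B). Fix a BFV-complex, and let $\mathcal C$ be the set of coisotropic sections of $N$. The letter $\Omega$ now denotes an arbitrary MC element of $(B,\{-,-\})$.

\begin{definition}
An MC element is \emph{geometric} if it lies in the $\Ham_{\ge1}$-orbit of an $s$-BRST charge for some $s$. Let $\mathcal G$ be the set of these elements. Two of them are \emph{Hamiltonian} (resp.\ \emph{Jacobi}) \emph{equivalent} if they are joined inside $\mathcal G$ by a path $\Phi_t\Omega$, where $\Phi_t$ is a Hamiltonian (resp.\ Jacobi) isotopy of $\hL$.
\end{definition}

These relations, like the ones on $\mathcal C$, are equivalence relations, since isotopies can be reversed and, after reparametrization, concatenated.

\begin{lemma}\label{lem:geom}
An MC element $\Omega$ lies in the $\Ham_{\ge1}$-orbit of an $s$-BRST charge if and only if its leading term is $Ae_s$, with $A\in\Gamma(\GL(E))$ joined to the identity by a smooth path. In that case $s=s_\Omega$ is determined by $\Omega$, as its graph is the zero locus of the leading term.
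\end{lemma}

\begin{proof}
For a smooth path $\lambda_t\in B^0_{\ge1}$ we have $\rho[\hJ,\lambda_t]=[J,\rho\lambda_t]=0$. So $\lambda_t$ generates an isotopy, by Lemma~\ref{lem:flow}. Let $a_t\in B^{1,1}=\Gamma(\End E)$ be the lowest component of $\lambda_t$. On leading terms $\{\lambda_t,-\}$ acts through $G$, as $\pm a_t$. The isotopy thus acts on leading terms by the solution of $\dot A_t=\pm a_tA_t$, $A_0=\id$. Every smooth path in $\Gamma(\GL(E))$ starting at the identity arises in this way.
\end{proof}

\begin{theorem}\label{thm:moduli}
The map $\Omega\mapsto s_\Omega$ induces bijections
\[
\mathcal G/\Ham_{\ge1}\cong\mathcal C,\qquad
\mathcal G/{\sim_{\Ham}}\cong\mathcal C/{\sim_{\Ham}},\qquad
\mathcal G/{\sim_{\Jac}}\cong\mathcal C/{\sim_{\Jac}} .
\]
\end{theorem}

\begin{proof}
The first bijection follows from Theorem~\ref{thm:charge} and Lemma~\ref{lem:geom}. In particular, geometric elements with the same section are Hamiltonian equivalent. It remains to descend and to lift equivalences.

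\emph{Descent.} An isotopy $\Phi_t$ of $\hL$ with generator $\widehat D_t$ induces an isotopy of $L$ with generator $\rho\widehat D_t$. By Proposition~\ref{prop:key}(1), the latter is Jacobi, or Hamiltonian, whenever $\Phi_t$ is. On leading terms $\Phi_t$ acts by automorphisms of $E$ over the same diffeomorphisms $\psi_t$ of $N$. So if $\Phi_t\Omega$ stays in $\mathcal G$, then $\psi_t$ carries the graph of $s_0=s_\Omega$ to that of $s_t=s_{\Phi_t\Omega}$. The path $s_t=\psi_ts_0(\pi\psi_ts_0)^{-1}$ is smooth.

\emph{Lifting.} Suppose a Jacobi isotopy of $L$ with generator $D_t$ carries the graph of $s_0\in\mathcal C$ to the graphs of a smooth path $s_t$. Lift $D_t$ to $\widehat D_t$ by Theorem~\ref{thm:lift}(3). In the Hamiltonian case, where $D_t=[J,\lambda_t]$, take $\widehat D_t=[\hJ,\lambda_t]$. By Lemma~\ref{lem:flow}, $\widehat D_t$ generates an isotopy $\Phi_t$ of the same kind, which induces the given one.

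Let $\Omega$ be an $s_0$-BRST charge. It suffices to show that the MC element $\Phi_t\Omega$ is geometric with section $s_t$. Its leading term $u_t$ is transverse to zero, and its zero locus is the graph of $s_t$. Hence $f_t=T_{s_t}^*u_t$ is transverse to zero with the fixed zero locus $S$, and $f_0=e$. The derivative $\dot f_t$ vanishes on $S$. So Lemma~\ref{lem:koszul}(2) gives $\dot f_t=a_tf_t$ for a smooth path $a_t\in\Gamma(\End E)$. Solving $\dot A_t=a_tA_t$ with $A_0=\id$, we find $f_t=A_te$, that is,
\[
u_t=(T_{-s_t}^*A_t)\,e_{s_t}.
\]
Lemma~\ref{lem:geom} now applies.
\end{proof}

\appendix
\section{Auxiliary material}

We prove the three general lemmas used above. They do not depend on Sections~\ref{sec:Linf}--\ref{sec:moduli}, except for notation.

\subsection{Koszul complexes}
We use the following textbook fact \cite[Theorem~16.5]{Mat}. Let $v_1,\dots,v_r$ be a regular sequence in a commutative ring $R$. Then the exterior algebra over $R$ on $\theta_1,\dots,\theta_r$, with differential $\sum_a v_a\,\partial/\partial\theta_a$, is a resolution of $R/(v_1,\dots,v_r)$.

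\begin{lemma}\label{lem:koszul}
\leavevmode
\begin{enumerate}
\item The operator $[G,-]$ is acyclic on the ghost number zero part of $\ker\rho$.
\item Let $f\in\Gamma(E)$ be transverse to zero, with zero locus $Z$, and let $W$ be a vector bundle. Contraction with $f$ is acyclic on the kernel of the projection $\Gamma(W\otimes\wedge E^*)\to\Gamma(W|_Z)$. In particular, every section of $W$ vanishing on $Z$ equals $Af$ for a bundle map $A:E\to W$.
\end{enumerate}
Both statements also hold with a smooth parameter $t\in[0,1]$, on which $f$ may depend.
\end{lemma}

\begin{proof}
Both differentials are linear over smooth functions, so local primitives can be glued by a partition of unity. We may thus work locally.

For (1), take the Koszul complex of the variables $p_\xi,p_b$ in their polynomial ring, with odd generators $\pm b,\pm\xi$, and tensor it over $\mathbb R$ with the algebra of the remaining variables. The differential is $[G,-]$ and the augmentation is $\rho$. Both preserve weight and ghost number.

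For (2), near a point outside $Z$ some component of $f$ is invertible, and the complex is contractible. Near a point of $Z$ the components of $f$ are part of a coordinate system on a cube. By Hadamard's lemma they form a regular sequence which generates the ideal of $Z$.

In either case a parameter is just one more coordinate.
\end{proof}

\subsection{A step-by-step argument}
Let $\fh$ be a graded Lie algebra, written as a direct sum of graded subspaces $\fh_n$, $n\in\mathbb Z$. We call $n$ the \emph{level}, and assume that only finitely many levels occur in each degree. Put $F_n=\bigoplus_{k\geq n}\fh_k$ and assume $[F_i,F_j]\subset F_{i+j}$.

Let $Q\in F_{-1}$ have degree one, and define $\delta:\fh_n\to\fh_{n-1}$ by $\delta v\equiv[Q,v]$ modulo $F_n$. Let $K\supset F_1$ be a subspace, homogeneous for degree and level, such that $(K,\delta)$ is an acyclic complex. Put $\mathcal Q=Q+(K\cap F_0)^1$. Every element of $\mathcal Q$ defines the same $\delta$.

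\begin{lemma}[cf.~\cite{St}]\label{lem:step}
\leavevmode
\begin{enumerate}
\item[(a)] If $[X,X]\in K\cap F_{-1}$ for all $X\in\mathcal Q$, then $\mathcal Q$ contains an MC element.
\item[(b)] Any two MC elements of $\mathcal Q$ are related by a finite product of automorphisms $e^{\ad v}$, with $v\in F_1$ of degree zero.
\item[(c)] If $X\in\mathcal Q$ is an MC element and $[X,K]\subset K$, then $(K,[X,-])$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we have an error term in $K\cap F_n$, with component $c$ of level $n$, and we move the error into $F_{n+1}$. After finitely many steps it vanishes.

(a) The error is $[X,X]$, with $n\geq-1$. The identity $[X,[X,X]]=0$ gives $\delta c=0$. So $c=-2\delta v$ with $v\in K$ of level $n+1$. Then $X+v\in\mathcal Q$, and $[X+v,X+v]\in F_{n+1}$ because $[v,v]\in F_{2n+2}\subset F_{n+1}$.

(b) The error is the difference $Y-X$ of the two MC elements, with $n\ge0$. The identity $[X+Y,Y-X]=0$ gives $\delta c=0$. So $c=-\delta v$ with $v$ of level $n+1$. Then $e^{\ad v}X\equiv X+c\equiv Y$ modulo $F_{n+1}$, and in particular $e^{\ad v}X\in\mathcal Q$.

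(c) The error is a cocycle of $[X,-]$ in $K$. Then $\delta c=0$, so $c=\delta v$ with $v\in K$ of level $n+1$, and we subtract $[X,v]$.
\end{proof}

\subsection{Integration of graded derivations}

\begin{lemma}\label{lem:flow}
Let $D_t$ be a smooth path of degree zero derivations of $\hL$. If $\rho D_t$ generates an isotopy of $L$, then $D_t$ generates an isotopy of $\hL$ which induces it.
\end{lemma}

\begin{proof}
Write $D_t=D'_t+D''_t$, where $D'_t$ preserves the anti-ghost degree and $D''_t$ raises it. The first summand is given by derivations of the bundles $L$, $E$ and $E^*\otimes L$, all with the same symbol as $\rho D_t$. Integrating them amounts to solving linear differential equations along flow lines, which exist for $t\in[0,1]$. This gives an isotopy $\Psi_t$. The required isotopy is $\Psi_tR_t$, where
\[
\dot R_t=(\Psi_t^{-1}D''_t\Psi_t)R_t,\qquad R_0=\id .
\]
The Picard iteration for $R_t$ terminates, because the anti-ghost degree is bounded. The solution is an automorphism, because the coefficient of the equation is a derivation.
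\end{proof}

\end{document}
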